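\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\p}{\mathfrak p}
\newcommand{\Bbar}{\overline B}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Non-vanishing of cyclotomic twists]{Non-vanishing of cyclotomic twists beyond the Panchishkin condition}
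\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove analogues of Rohrlich's non-vanishing theorem for $L$-functions of high degree with several critical points, at primes where Panchishkin's condition fails in the simplest way. One theorem concerns symplectic representations of $\GL_{2n}$, and the other concerns $\GL_{n+1}\times\GL_n$. In particular, the central spinor value of a vector-valued Siegel eigenform of genus two is non-zero for all but finitely many twists of $p$-power conductor whenever $T(p)$ acts by a unit and $p$ is odd and unramified in the Hecke field.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $L(\pi,s)$ be a standard or Rankin--Selberg $L$-function of unitary cuspidal representations over $\Q$. It is expected that
\begin{equation}\label{eqn:NV}
L(\pi\otimes\chi,\half)\neq0\ \text{ for all but finitely many $\chi$ of $p$-power conductor.}
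\end{equation}
For modular forms this is a theorem of Rohrlich \cite{Roh}. In degree four and above the problem is open in general. Radziwi\l\l\ and Yang \cite{RY} produce non-vanishing twists in degree four, but not in a prescribed tower.

For cohomological $\pi$ with a non-central critical point there is a $p$-adic approach. Under Panchishkin's ordinarity condition the $p$-adic $L$-function is an Iwasawa function. It is non-zero because it interpolates an absolutely convergent Euler product, and so it has finitely many zeros. In this way \eqref{eqn:NV} was proved for symplectic representations of $\GL_{2n}$ by Dimitrov, Januszewski and Raghuram \cite{DJR} (see \cite{Wil} for general number fields), and for $\GL_{n+1}\times\GL_n$ by Januszewski \cite{Jan}.

Once Panchishkin's condition fails, the $p$-adic $L$-function is in general unbounded, and knowing that it is non-zero does not bound its zeros. For $\GL_{2n}$, Rockwood \cite{Roc} treated a case in which two refinements satisfy $\alpha+\beta=0$, by dividing out the half-logarithms of Pollack \cite{Pol}. Lei and Ray \cite{LR} constructed signed $p$-adic $L$-functions without this relation, under other hypotheses, and showed that at least one of the two is non-zero. Here we prove \eqref{eqn:NV} with no such relation and with no bound on the weight in terms of $p$.

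\subsection{Theorem for $\GL_{2n}$}
Let $\pi$ be a unitary cuspidal representation of $\GL_{2n}$ over $\Q$ which has a Shalika model, is cohomological of weight $\lambda$, and is unramified at $p$. Put
\[
k_i=i-n-\half-\lambda_i\qquad(1\le i\le 2n).
\]
These numbers increase strictly, $k_i=-k_{2n+1-i}$, and $L(\pi,s)$ has $h=k_{n+1}-k_n$ critical points. List the Satake parameters $s_1,\dots,s_{2n}$ of $\pi_p$ in order of increasing $p$-adic valuation $v$. The Newton polygon lies above the Hodge polygon \cite{Laf}:
\begin{equation}\label{eqn:NH}
v(s_1\cdots s_r)\ \ge\ k_1+\dots+k_r\qquad(0\le r\le 2n).
\end{equation}
Panchishkin's condition is equality at $r=n$. We show that equality at $r=n-1$ serves as well (Theorem \ref{thm:sha} is a version over totally real fields).

\begin{thmintro}\label{thm:A}
Suppose that
\begin{enumerate}
\item $h>1$,
\item\label{hyp:touch} $v(s_1\cdots s_{n-1})=k_1+\dots+k_{n-1}$,
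\item\label{hyp:dist} $s_n\neq s_{n+1}$.
\end{enumerate}
Then \eqref{eqn:NV} holds.
\end{thmintro}

The valuations of the two central parameters are unrestricted. For the transfer of a Siegel eigenform of genus two, Panchishkin's condition is Klingen ordinarity, while (\ref{hyp:touch}) says that the eigenvalue of $T(p)$ is a unit.

\subsection{Theorem for Rankin--Selberg products}
Now let $\pi=\Pi\boxtimes\Sigma$ be a unitary cuspidal cohomological representation of $\GL_{n+1}\times\GL_n$ over $\Q$, unramified at $p$, whose weights interlace. Let $h$ be the number of critical points of $L(\pi,s)=L(\Pi\times\Sigma,s)$. Let $U^\circ$ be the normalized Hecke operator at $p$ on Iwahori-fixed vectors. (The definitions are in section \ref{sec:RSstatement}.) In \cite{Jan} one assumes that $U^\circ$ has a unit eigenvalue.

\begin{thmintro}\label{thm:B}
Suppose that $h>1$, and that $U^\circ$ has two distinct eigenvalues $\alpha$ and $\beta$ with $v(\alpha)+v(\beta)\le h$. Then \eqref{eqn:NV} holds.
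\end{thmintro}

This applies, for instance, to $\Ad(g)\times f$ with $g$ ordinary and $f$ non-ordinary of smaller weight (Corollary \ref{cor:adjoint}).

In both theorems we prove more than non-vanishing. The $p$-adic $L$-function attached to an eigenvalue $\alpha$ has valuation $-m\,v(\alpha)+O(1)$ at every critical character of large conductor $p^m$.

\subsection{Sketch of proof}
In each case there are two $p$-adic $L$-functions $f_\alpha$ and $f_\beta$ whose orders of growth add up to at most $h$. At a critical character $x$ of conductor $p^m$, the vector $(f_\alpha(x),f_\beta(x))$ is a twisted $L$-value times $(\alpha^{-m},\beta^{-m})$. We twist by a fixed character $\eta$ of $p$-power order and form
\[
w(x)=f_\alpha(x)f_\beta(x\eta)-f_\beta(x)f_\alpha(x\eta).
\]
Non-central $L$-values at two consecutive conductors let us choose $\eta$ so that $w\ne0$. When $m$ is large, $x$ and $x\eta$ have the same conductor, and so $w(x)=0$. These zeros account for all of the growth of $w$, which therefore has only finitely many others. On the other hand, $x$ and $x\eta$ are Galois conjugate. If the $L$-value vanishes at $x$ then it vanishes at $x\eta$, and $w$ has a double zero. This can happen only finitely often.

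Comparing the growth of a determinant with its forced zeros is a method of Perrin-Riou \cite{PR}, and a similar count underlies \cite{Pol}. What is needed here is a second column for the determinant, and the twist by $\eta$ supplies it.

\subsection{What remains open}
We do not prove \eqref{eqn:NV} at every non-ordinary prime. If $v(\alpha)+v(\beta)>h$, the forced zeros no longer account for the growth of $w$. Thus nothing is proved when \eqref{eqn:NH} is strict at both $r=n-1$ and $r=n$, as it is for the symmetric cube of a non-ordinary form. When $h=1$ we only reduce \eqref{eqn:NV} to the non-vanishing of finitely many twists.

\subsection{Outline}
Section \ref{sec:series} proves the required statement about pairs of power series. In section \ref{sec:sha} we apply it to the $p$-adic $L$-functions of Barrera Salazar, Dimitrov and Williams \cite{BDW}. In section \ref{sec:RS} we construct the pair needed for Theorem \ref{thm:B}. Section \ref{sec:examples} gives two classical examples.

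\medskip\noindent
{\bf Notation:} We fix an isomorphism $\C\cong\Qpbar$, and set $v(p)=1$ and $|z|=p^{-v(z)}$. A finite order character $\chi$ of $\Zp^\times$ is also viewed as an idele class character of $\Q$. We write $y^j$ for the character $y\mapsto y^j$ of $\Zp^\times$. The letters $c$ and $C$ denote positive constants which do not depend on $m$ or on the character in question.

\section{Pairs of power series}\label{sec:series}

\subsection{Critical points}
Fix a character $\tau$ of $\mu_{p-1}$, and put $\gamma=1+p$. The continuous characters $x$ of $\Zp^\times$ which extend $\tau$ form an open unit disc with coordinate $X=x(\gamma)-1$.

For $m\ge2$ put $e_m=p^{m-2}(p-1)$. For an analytic function $f$ on the disc, let $|f|_m$ be its supremum on $\{v(X)\ge1/e_m\}$; this norm is multiplicative. We say that $f$ has \emph{order} $r$ if $|f|_m\le Cp^{mr}$ for all $m$. If $\mu$ is a distribution of order $r$ on $\Zp^\times$, then $x\mapsto\int x\,d\mu$ has order $r$ \cite{AV,Vis}. All of our functions will be defined over a finite extension of $\Qp$. By Weierstrass preparation,
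\begin{equation}\label{eqn:WP}
\text{if $f\ne0$ is bounded, then $|f(x)|\ge c$ whenever $v(X)$ is small enough.}
\end{equation}

Fix a set $J$ of $h$ consecutive integers. A \emph{point of level $m\ge2$ and twist $j\in J$} is a point $x=\chi y^j$ of the disc with $\chi$ of conductor $p^m$. Its coordinate is $\zeta\gamma^j-1$ with $\zeta$ of order $p^{m-1}$, and has valuation $1/e_m$. The points of level $m$ are exactly the $he_m$ roots, all simple, of
\[
\Psi_m(X)=\prod_{j\in J}\Phi_{p^{m-1}}\bigl(\gamma^{-j}(1+X)\bigr),
\]
where $\Phi_{p^{m-1}}$ is the cyclotomic polynomial.

\begin{lemma}\label{lemma:log}
Let $m_1\ge2$, and put $\Lambda=\prod_{i\ge m_1}\Psi_i/\Psi_i(0)$. For $m\ge m_1$ and $x$ of level $m$ we have
\[
|\Psi_m|_m=p^{-h},\qquad |\Lambda|_m\ge cp^{hm},\qquad |(\Lambda/\Psi_m)(x)|\ge cp^{hm}.
\]
\end{lemma}

\begin{proof}
The product converges, since $\Phi_{p^i}(1+X)/p\to1$ uniformly on closed subdiscs. The polynomial $\Psi_i$ has unit leading coefficient and $he_i$ roots of valuation $1/e_i$. Hence $|\Psi_i(0)|=p^{-h}$ and
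\[
|\Psi_i|_m=p^{-h\min(1,\,p^{i-m})}.
\]
For $i\neq m$ this is also the value of $|\Psi_i(x)|$. The $i$-th factor of $\Lambda$ therefore contributes $p^{h(1-p^{i-m})}$ for $i<m$, and $1$ for $i>m$. As $\sum_{i<m}p^{i-m}<1$, the lemma follows.
\end{proof}

\subsection{The main proposition}

\begin{prop}\label{prop:pair}
Let $\alpha\neq\beta$ be elements of $\Qpbar^\times$ with $v(\alpha)+v(\beta)\le h$. Let $f_\alpha$ and $f_\beta$ be functions of orders $v(\alpha)$ and $v(\beta)$, and let $m_0\ge2$. Assume that
\begin{enumerate}
\item\label{hyp:interp} at every point $x$ of level $m\ge m_0$, the numbers $\alpha^mf_\alpha(x)$ and $\beta^mf_\beta(x)$ have a common value $\vartheta(x)$;
\item\label{hyp:two} $\vartheta$ is non-zero at two points with the same twist and with consecutive levels, both at least $m_0$.
\end{enumerate}
Then $c\le|\vartheta(x)|\le C$ for all points $x$ of sufficiently large level.
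\end{prop}

\begin{proof}
The upper bound is immediate from the growth of $f_\alpha$.

Let $x_1$ and $x_2$ be the points in (\ref{hyp:two}), of levels $r$ and $r+1$. Then $\eta=x_2/x_1$ has $p$-power order. Put $\epsilon=\eta(\gamma)$, and let $L/\Qp$ be a finite extension which contains $\alpha$, $\beta$, $\epsilon$ and the coefficients of $f_\alpha$ and $f_\beta$. Write $f^\eta(x)=f(x\eta)$, so that $f^\eta(X)=f(\epsilon(1+X)-1)$, and set
\[
w=f_\alpha f_\beta^\eta-f_\beta f_\alpha^\eta .
\]
We have $w\neq0$, because
\[
w(x_1)=\vartheta(x_1)\vartheta(x_2)\,(\alpha\beta)^{-r}(\beta^{-1}-\alpha^{-1}).
\]

Choose $m_1\ge m_0$ so large that the following hold for all $m\ge m_1$:
\begin{itemize}
\item[(a)] $\epsilon^{p^{m-2}}=1$;
\item[(b)] if $\zeta$ has order $p^{m-1}$, then $\zeta$ and $\epsilon\zeta$ are conjugate over $L$.
\end{itemize}
To see that (b) can be arranged, write $\epsilon\zeta=\zeta^a$. Then $a\to1$ in $\Zp^\times$ as $m\to\infty$, and the cyclotomic character of $L$ has open image. By (a), we have $|f^\eta|_m=|f|_m$ and $\Psi_m^\eta=\Psi_m$. By (b), for every $x$ of level $m\ge m_1$,
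\begin{equation}\label{eqn:conj}
|\vartheta(x\eta)|=|\vartheta(x)| .
\end{equation}

Let $m\ge m_1$. By (\ref{hyp:interp}) there are analytic functions $A_m$ and $E_m$ with
\[
\alpha^mf_\alpha=A_m,\qquad \beta^mf_\beta=A_m+\Psi_mE_m .
\]
Both left-hand sides have $|\cdot|_m\le C$, and so $|E_m|_m\le C$ by Lemma \ref{lemma:log}. Substituting into the definition of $w$ gives
\begin{equation}\label{eqn:key}
(\alpha\beta)^m\,w=\Psi_m\,(A_mE_m^\eta-E_mA_m^\eta).
\end{equation}
In particular $w$ vanishes at every zero of $\Lambda$. These zeros are simple, so $w=b\Lambda$ with $b$ analytic over $L$. Since $|w|_m\le Cp^{hm}$ and $|\Lambda|_m\ge cp^{hm}$, the function $b$ is bounded. It is non-zero, so \eqref{eqn:WP} applies to it.

Now divide \eqref{eqn:key} by $\Psi_m$ and evaluate at a point $x$ of large level $m$:
\[
(\alpha\beta)^m\,b(x)\,(\Lambda/\Psi_m)(x)=\vartheta(x)E_m(x\eta)-E_m(x)\vartheta(x\eta).
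\]
The left side has absolute value at least $c$, by Lemma \ref{lemma:log}, by \eqref{eqn:WP}, and because $|\alpha\beta|\ge p^{-h}$. The right side has absolute value at most $C|\vartheta(x)|$, by \eqref{eqn:conj}. This is the lower bound.
\end{proof}

\begin{remark}\label{rmk:unit}
If $v(\alpha)=0$ and $f_\alpha$ is non-zero of order $0$, then the conclusion holds for $\vartheta(x)=\alpha^mf_\alpha(x)$ directly by \eqref{eqn:WP}, and $f_\beta$ is not needed. This is the argument of \cite{DJR,Jan}.
\end{remark}

\section{Symplectic representations of $\GL_{2n}$}\label{sec:sha}

\subsection{Statement of theorem}
Let $F$ be totally real. Let $\pi$ be a unitary cuspidal representation of $\GL_{2n}$ over $F$ which has a Shalika model, is cohomological of weight $(\lambda_\sigma)$, and is unramified above $p$. The critical points of $L(\pi,s)$ are the $\half+j$ with $j$ in
\[
J=\{\,j\in\Z: -\tfrac{h-1}2\le j\le\tfrac{h-1}2\,\},\qquad h=\min_\sigma(\lambda_{\sigma,n}-\lambda_{\sigma,n+1}+1).
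\]
We abbreviate $\pi\otimes(\chi\circ N_{F/\Q})$ to $\pi\otimes\chi$. Fix $m_0\ge2$ such that $\chi\circ N_{F/\Q}$ is ramified at every $\p\mid p$ whenever $\chi$ has conductor at least $p^{m_0}$. For $F=\Q$ we may take $m_0=2$.

Let $Q$ be the parabolic of type $(n,n)$, and let $U_\p^\circ$ be the integrally normalized Hecke operator on the $Q$-parahoric invariants of $\pi_\p$. One calls $\pi_\p$ \emph{$Q$-ordinary} if $U_\p^\circ$ has a unit eigenvalue.

\begin{thm}\label{thm:sha}
Let $\p_0\mid p$ be a prime with $F_{\p_0}=\Qp$, and let $\sigma_0$ be the corresponding embedding. Define the $k_i$ from $\lambda_{\sigma_0}$ and the $s_i$ from $\pi_{\p_0}$ as in the introduction. Assume that
\begin{enumerate}
\item $\pi_\p$ is $Q$-ordinary for all $\p\mid p$ other than $\p_0$,
\item $k_{n+1}-k_n=h$,
\item $v(s_1\cdots s_{n-1})=k_1+\dots+k_{n-1}$ and $s_n\ne s_{n+1}$.
\end{enumerate}
If $h>1$, then \eqref{eqn:NV} holds.

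If $h=1$, let $\tau$ be a character of $\mu_{p-1}$. Suppose that $L(\pi\otimes\chi,\half)\neq0$ for two extensions $\chi$ of $\tau$, of conductors $p^r$ and $p^{r+1}$ with $r\ge m_0$. Then the same is true for all but finitely many extensions of $\tau$.
\end{thm}

Theorem \ref{thm:A} is the case $F=\Q$, $h>1$.

\subsection{The $p$-adic $L$-functions}
Because $\pi$ has a Shalika model, the Satake parameters of $\pi_\p$ fall into $n$ pairs with a common product, which is a root of unity. The eigenvalues of $U^\circ_\p$ are indexed by the $n$-element subsets of the parameters. An eigenvalue is \emph{$Q$-regular} if it is simple and its subset contains one member of each pair \cite[Definition 3.5]{DJR}. Such eigenvalues give Shalika refinements in the sense of \cite{BDW}, and a unit eigenvalue is always $Q$-regular \cite{DJR}. We use the following consequence of \cite[Theorem A]{BDW} and of the control theorem proved there.

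\begin{thm}[Barrera Salazar--Dimitrov--Williams]\label{thm:BDW}
For each $\p\mid p$, with ramification index $e(\p)$, let $\alpha_\p$ be a $Q$-regular eigenvalue such that $e(\p)v(\alpha_\p)<h$. Then there is a distribution $\mathcal L$ on the narrow ray class group of conductor $p^\infty$, defined over a finite extension of $\Qp$ and of order $\sum_\p e(\p)v(\alpha_\p)$, with the following property. If $j\in J$, and $\psi$ has finite order and conductor $\prod_{\p\mid p}\p^{m_\p}$ with all $m_\p\ge1$, then
\[
\int\psi\,\chi_{\rm cyc}^j\,d\mathcal L=\kappa\cdot c(\psi,j)\cdot\prod_{\p\mid p}\alpha_\p^{-m_\p}\cdot L(\pi\otimes\psi,\half+j).
\]
Here $c(\psi,j)\ne0$ is independent of the $\alpha_\p$, and $\kappa\neq0$ depends only on the $\alpha_\p$ and on the signs of $\psi\chi_{\rm cyc}^j$ at the real places.
\end{thm}

The factor $c(\psi,j)$ collects the Gauss sums, the powers of $p$ and of the discriminant, and the archimedean factor. The period is contained in $\kappa$.

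\subsection{Proof of Theorem \ref{thm:sha}}
Order the parameters at $\p_0$ so that $s_i$ is paired with $s_{2n+1-i}$. Up to a common root of unity, the eigenvalues of $U^\circ_{\p_0}$ are the numbers $p^{-(k_1+\dots+k_n)}\prod_{i\in S}s_i$ with $\#S=n$. Let $\alpha$ and $\beta$ be those attached to $\{1,\dots,n-1,n\}$ and $\{1,\dots,n-1,n+1\}$. Then $\alpha\ne\beta$, and
\[
v(\alpha)=v(s_n)-k_n,\qquad v(\beta)=v(s_{n+1})-k_n .
\]
Since $v(s_ns_{n+1})=0$, we get $v(\alpha)+v(\beta)=-2k_n=h$.

Comparing \eqref{eqn:NH} at $r=n-2$ and $r=n$ with the equality at $r=n-1$ gives
\[
v(s_{n-1})\le k_{n-1}<k_n\le v(s_n),
\]
and by symmetry $v(s_{n+1})<v(s_{n+2})$. (If $n=1$ only $k_n\le v(s_n)$ is meant.) Thus $0\le v(\alpha)\le v(\beta)$, and every other eigenvalue has valuation greater than $v(\beta)$. So $\alpha$ and $\beta$ are both $Q$-regular.

Suppose first that $v(\alpha)>0$, so that both valuations are less than $h$. Apply Theorem \ref{thm:BDW} with $\alpha$, and then with $\beta$, at $\p_0$, taking the unit eigenvalue at the other primes. Push the two distributions forward by $\chi_{\rm cyc}$. On the disc attached to $\tau$ we obtain functions $f_\alpha$ and $f_\beta$ of orders $v(\alpha)$ and $v(\beta)$.

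The signs are constant on this disc, so after rescaling we may assume that $\kappa=1$ for both functions. As $F_{\p_0}=\Qp$, a point of level $m$ has $m_{\p_0}=m$. Hence hypothesis (\ref{hyp:interp}) of Proposition \ref{prop:pair} holds, and $\vartheta(\chi y^j)$ is a non-zero multiple of $L(\pi\otimes\chi,\half+j)$.

If $h>1$, then $1\in J$. The Euler product of $L(\pi\otimes\chi,s)$ converges absolutely at $s=\frac32$ \cite{JS}, so $\vartheta$ is non-zero at every point of twist $1$ and level at least $m_0$. This gives hypothesis (\ref{hyp:two}). If $h=1$, that hypothesis has been assumed. The proposition now shows that $\vartheta(x)\ne0$ at all points of large level, and in particular at those of twist $0$.

If $v(\alpha)=0$, we construct only $f_\alpha$ and use Remark \ref{rmk:unit}. There are finitely many $\tau$, so the theorem follows. \qed

\section{Rankin--Selberg products}\label{sec:RS}

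\subsection{Statement of theorem}\label{sec:RSstatement}
Let $G=\GL_{n+1}\times\GL_n$, and embed $H=\GL_n$ in $G$ by $x\mapsto(\diag(x,1),x)$. Let $N$ be the upper triangular unipotent subgroup of $G$, and $\Bbar$ the lower triangular Borel subgroup. Let $I\subset G(\Zp)$ consist of the elements which are upper triangular modulo $p$. We realize the irreducible representation $V$ of highest weight $\nu$ as the regular functions $P$ on $G$ such that
\[
P(gb)=\nu(b)^{-1}P(g)\qquad(b\in\Bbar),
\]
with $G$ acting by $(gP)(g')=P(g^{-1}g')$.

Let $\pi=\Pi\boxtimes\Sigma$ be unitary, cuspidal, unramified at $p$, and cohomological with coefficients in $V^\vee$. Let $J$ be the set of $j\in\Z$ such that $H$ acts by $\det^{-j}$ on a line in $V$. We assume that $0\in J$; this is the interlacing condition. Then $J$ is an interval symmetric about $0$, and $\half+J$ is the set of critical points of $L(\pi,s)$ \cite{Rag}. Put $h=\#J$ and
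\[
t=\bigl(\diag(p^n,\dots,p,1),\ \diag(p^n,\dots,p)\bigr),\qquad N_m=t^mN(\Zp)t^{-m}.
\]
On $\pi_p^I$ we have the invertible operators $U=\sum_{u\in N_0/N_1}ut$ and $U^\circ=\nu(t)U$. The eigenvalues of $U^\circ$ are integral \cite{Laf}.

\begin{thm}\label{thm:RS}
Suppose that $U^\circ$ has eigenvalues $\alpha\ne\beta$ with $v(\alpha)+v(\beta)\le h$. Then both conclusions of Theorem \ref{thm:sha} hold for $L(\pi,s)$, with $m_0=2$.
\end{thm}

We need two $p$-adic L-functions with a common normalization, each interpolating all $h$ critical twists. We construct them from the modular symbols of Kazhdan--Mazur--Schmidt \cite{KMS} and Januszewski \cite{Jan}, using the open orbit of $H$ in the manner of \cite{Loe,BDW}.

\subsection{The open orbit}
Let $w_n$ be the antidiagonal permutation matrix, let $\mathbf 1$ be the column vector with all entries $1$, and put
\[
\xi=\left(\begin{pmatrix}w_n&\mathbf 1\\0&1\end{pmatrix},\ 1\right)\in G(\Z).
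\]
For $m\ge1$ the set $N_m\Bbar(\Zp)$ is the group $G(\Zp)\cap t^mIt^{-m}$. Let $K_m$ be the group of $x\in H(\Zp)$ with $\xi^{-1}x\xi\in N_m\Bbar(\Zp)$. It fixes $\xi t^m\phi$ for every $\phi\in\pi_p^I$.

\begin{lemma}\label{lemma:orbit}
The set $H\xi\Bbar$ is open in $G$. For $m\geq 1$ we have:
\begin{enumerate}
\item\label{item:dec} if $u\in N_m$, then $\xi u=x\xi b$ with $x\in K_m$ and $b\in\Bbar(\Zp)$;
\item\label{item:det} $K_m$ is trivial modulo $p^m$, and $\det K_m=1+p^m\Zp$;
\item\label{item:U} $\sum_{x\in K_m/K_{m+1}}x\xi t^{m+1}\phi=\xi t^mU\phi$ for all $\phi\in\pi_p^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in H$ we have
\begin{equation}\label{eqn:xi}
\xi^{-1}x\xi=\left(\begin{pmatrix}w_nxw_n&w_n(x-1)\mathbf 1\\0&1\end{pmatrix},\ x\right).
\end{equation}
If this lies in $\Bbar$, then $x$ is diagonal and $x\mathbf 1=\mathbf 1$, so $x=1$. This argument is valid over any ring. Thus $x\mapsto x\xi\Bbar$ is a monomorphism $H\to G/\Bbar$ between smooth $\Z$-schemes of relative dimension $n^2$, and hence an open immersion.

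Every $u\in N_m$ is trivial modulo $p^m$. This gives (\ref{item:dec}) and the first half of (\ref{item:det}). By \eqref{eqn:xi}, $K_m$ contains $\diag(a,1,\dots,1)$ for all $a\in1+p^m\Zp$, which gives the second half.

By (\ref{item:dec}), $K_m$ acts transitively on $N_m\Bbar(\Zp)/N_{m+1}\Bbar(\Zp)=N_m/N_{m+1}$, and the stabilizer of the identity coset is $K_{m+1}$. If $x\xi=\xi ub$, then $x\xi t^{m+1}\phi=\xi ut^{m+1}\phi$, because $t^{-m-1}bt^{m+1}\in I$. Summing over $u\in N_m/N_{m+1}$ proves (\ref{item:U}).
\end{proof}

For $j\in J$, let $P_j\in V$ be a non-zero vector on which $H$ acts by $\det^{-j}$. Since $H\xi\Bbar$ is dense, we can scale it so that $P_j(\xi)=1$. To a Laurent polynomial $R(y)=\sum_{j\in J}c_jy^j$ we attach $P_R=\sum_j c_jP_j$. This vector is fixed by $\SL_n$, and
\begin{equation}\label{eqn:PR}
P_R(x\xi b)=\nu(b)^{-1}R(\det x)\qquad(x\in H,\ b\in\Bbar).
\end{equation}

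\subsection{Zeta integrals}
The integral over $H(\Q)\backslash H(\A)$ of a factorizable cusp form in $\pi$ against $\chi(\det x)\,\|\det x\|^{s-1/2}$, where $\|\cdot\|$ is the idele norm, is a product of local zeta integrals \cite{JPSS}. Let $S$ consist of $p$ and the primes where $\pi$ ramifies. We record what is needed at each place.

\smallskip
\emph{Primes $\ell\neq p$.} For $\ell\notin S$ the spherical vector gives the local $L$-factor. For $\ell\in S$ there is a vector whose zeta integral is identically $1$ for all unramified twists \cite{JPSS}. By averaging, we may take it to be fixed by $H(\Z_\ell)$. Let $\phi^p$ be the product of these vectors.

\smallskip
\emph{The prime $p$.} Let $W_\phi$ be the Whittaker function of $\phi\in\pi_p^I$ with respect to an unramified additive character, and let $\chi$ have conductor $p^m$ with $m\geq 1$. The local Birch lemma \cite{Jan} says that the zeta integral of $\xi t^m\phi$ equals $W_\phi(1)$ times a non-zero factor which is independent of $\phi$.

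Every eigenvalue of $U$ has an eigenvector with $W_\phi(1)=1$. Indeed, $\pi_p$ is generic and unramified, so it is the full principal series for each ordering of its Satake parameters. In each of these models the $I$-fixed function supported on the big cell is an eigenvector with non-zero Jacquet integral, and the various orderings give all the eigenvalues.

\smallskip
\emph{The real place.} Let $X_G$ be the symmetric space of $G$, and let $X_H=\GL_n(\R)^+/\SO(n)$, which has dimension $q=n(n+1)/2$. A class of degree $q$ in the relative Lie algebra cohomology of $\pi_\infty\otimes V^\vee$ gives a $G(\Q)$-equivariant map $\Omega$ from $\pi_f\otimes V$ to closed cuspidal $q$-forms on $X_G$. On $X_H$, the form $\Omega(\phi_f\otimes P_j)$ is an invariant volume form times $\det^j$ times a cusp form $\phi_f\otimes\phi_{\infty,j}$.

Fix $\tau$. By Sun's theorem \cite{Sun} (see also \cite{Rag}), the class can be chosen so that the archimedean zeta integral of $\phi_{\infty,j}$ at $s=\half+j$ is non-zero whenever $j\in J$ and $(-1)^j\chi(-1)=\tau(-1)$. We fix such a class.

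\subsection{The distributions}

\begin{prop}\label{prop:RS}
Let $\alpha$ be an eigenvalue of $U^\circ$ with $v(\alpha)<h$. There is a function $f_\alpha$ of order $v(\alpha)$ such that, at every point $\chi y^j$ of level $m\ge2$,
\[
\alpha^mf_\alpha(\chi y^j)=c(\chi,j)\,L^S(\pi\otimes\chi,\half+j).
\]
Here $c(\chi,j)\neq0$ is independent of $\alpha$, and $L^S$ omits the Euler factors at $S$.
\end{prop}

\begin{proof}
Choose $\phi\in\pi_p^I$ with $U^\circ\phi=\alpha\phi$ and $W_\phi(1)=1$. For $a\in\Zp^\times$ and $m\ge1$ put
\begin{equation}\label{eqn:MT}
\theta_m(a,R)=\int_{\SL_n(\Z)\backslash X_H}\ \sum_{\substack{x\in H(\Zp)/K_m\\ \det x\equiv a\ (p^m)}}\Omega\bigl(\phi^p\otimes x\xi t^m\phi\otimes P_R\bigr),
\end{equation}
where the integral is taken in the sense of orbifolds. By Lemma \ref{lemma:orbit}(\ref{item:U}), the rule
\[
\mu\bigl(1_{a+p^m\Zp}\cdot R\bigr)=\bigl(\nu(t)/\alpha\bigr)^m\,\theta_m(a,R)
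\]
is compatible with subdividing $a+p^m\Zp$. It therefore defines a linear form on the functions on $\Zp^\times$ which are locally in the span of the $y^j$ with $j\in J$.

We next bound $\theta_m$. Put $d=\diag(a,1,\dots,1)\in H(\Zp)$ and $g=d\xi t^m\in G(\Qp)$. By Lemma \ref{lemma:orbit}(\ref{item:det}) and strong approximation, $\SL_n(\Z)$ permutes the cosets in \eqref{eqn:MT} transitively. The stabilizer $\Gamma$ of $dK_m$ is torsion-free. Hence
\[
\theta_m(a,R)=\int_{\Gamma\backslash X_H}\Omega(\phi^p\otimes g\phi\otimes P_R).
\]

Let $Y$ be the locally symmetric space of $G$ of level $K^pI$, where $K^p$ is a neat subgroup fixing $\phi^p$. The rapidly decreasing form attached to $\phi^p\otimes\phi$ defines a class in $H^q_c(Y,V^\vee)$. After replacing $\Gamma$ by a subgroup whose index is bounded independently of $m$ and $a$, we have a proper map $\Gamma\backslash X_H\to Y$, $z\mapsto[z,g]$ (see \cite{KMS,Rag}). The integral is the pairing of our class with this cycle.

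Fix an $I$-stable lattice $V_0\subset V(\Qp)$. It defines an integral structure on the local system on $Y$, and the cycle is integral if $g^{-1}P_R\in V_0$. The Borel--Moore homology of $Y$ with coefficients in $V_0$ is a finitely generated $\Zp$-module. So the pairings of one class with all integral cycles form a bounded subset of a finite extension of $\Qp$. The supremum on $N_0$ is a norm on the finite-dimensional space $V(\Qp)$, and we conclude that
\[
|\theta_m(a,R)|\le C\sup_{u\in N_0}|P_R(gu)|=C\,|\nu(t)|^{-m}\sup_{u\in N_m}|P_R(d\xi u)| .
\]
By Lemma \ref{lemma:orbit} and \eqref{eqn:PR}, the last supremum is at most the supremum of $|R|$ on $a+p^m\Zp$. Thus
\[
\bigl|\mu(1_{a+p^m\Zp}\cdot R)\bigr|\le C\,p^{m\,v(\alpha)}\sup_{a+p^m\Zp}|R| .
\]
Up to a fixed power of $y$, the functions $R$ are the polynomials of degree less than $h$. Since $v(\alpha)<h$, the theorem of Amice--V\'elu and Vishik \cite{AV,Vis} extends $\mu$ to a distribution of order $v(\alpha)$. Put $f_\alpha(x)=\int x\,d\mu$.

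Finally, at a point of level $m$ we have
\[
\alpha^mf_\alpha(\chi y^j)=\nu(t)^m\sum_{a\in(\Z/p^m\Z)^\times}\chi(a)\,\theta_m(a,y^j).
\]
Since $H(\Q)\backslash H(\A)=\SL_n(\Z)\backslash\bigl(\GL_n(\R)^+\times H(\widehat\Z)\bigr)$, the sum is a volume factor times the global zeta integral of $\phi^p\otimes\xi t^m\phi\otimes\phi_{\infty,j}$ at $s=\half+j$. The local formulae above give the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RS}}
Fix $\tau$, and say $v(\alpha)\le v(\beta)$. If $v(\alpha)>0$, then both valuations are less than $h$. Proposition \ref{prop:RS} then gives functions $f_\alpha$ and $f_\beta$ which satisfy hypothesis (\ref{hyp:interp}) of Proposition \ref{prop:pair}, with
\[
\vartheta(\chi y^j)=c(\chi,j)\,L^S(\pi\otimes\chi,\half+j).
\]
If $h>1$, then $1\in J$, and hypothesis (\ref{hyp:two}) holds by absolute convergence at $s=\frac32$ \cite{JS}. So $L^S(\pi\otimes\chi,\half)\neq0$ when $\chi$ has large conductor. Local Euler factors have no zeros, and hence $L(\pi\otimes\chi,\half)\neq0$.

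If $h=1$, choose instead the vectors at $\ell\in S\smallsetminus\{p\}$ so that their zeta integrals are the local $L$-factors, as we may by \cite{JPSS}. Then $L^S$ is replaced by $L$ in Proposition \ref{prop:RS}, and hypothesis (\ref{hyp:two}) is our assumption.

If $v(\alpha)=0$, we use Remark \ref{rmk:unit} in place of Proposition \ref{prop:pair}. \qed

\section{Two examples}\label{sec:examples}

\begin{cor}\label{cor:siegel}
Let $\mathcal F$ be a cuspidal eigenform for $\Sp_4(\Z)$ of weight $\Sym^j\otimes\det^k$ with $j\ge2$ and $k\ge3$. Suppose that $p$ is unramified in the Hecke field of $\mathcal F$, and that the eigenvalue of $T(p)$ is a unit at some place above $p$. Then the spinor $L$-function of $\mathcal F$ satisfies \eqref{eqn:NV}.
\end{cor}

\begin{proof}
The integer $j$ is even. As $j>0$ and the level is one, $\mathcal F$ transfers to a cuspidal symplectic representation $\pi$ of $\GL_4$ \cite{CL}, and such a representation has a Shalika model \cite{JS2}. Put $r=j+2k-3$, which is odd. Then $k_1=-r/2$ and $k_2=-(j+1)/2$, so $h=j+1>1$.

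Choose $\C\cong\Qpbar$ so as to induce the given place. The eigenvalue of $T(p)$ is $p^{r/2}(s_1+\dots+s_4)$. It is a unit, so $v(s_1)=k_1$ by \eqref{eqn:NH}. We have $s_1s_4=s_2s_3=1$. If $s_2=s_3$, then one of $\pm p^{r/2}$ is a double root of the Hecke polynomial, and the other two roots have different valuations. Since $p$ is unramified in the Hecke field, the negative of this double root is also a root, which is impossible. So Theorem \ref{thm:A} applies.
\end{proof}

\begin{cor}\label{cor:adjoint}
Let $f$ be a newform of even weight $k\ge4$, and let $g$ be a non-CM newform of weight $l\ge k$, both of level prime to $p$. Suppose that $g$ is ordinary at $p$, and that the Hecke polynomial of $f$ at $p$ has distinct roots. Then $L(\Ad(g)\times f,s)$ satisfies \eqref{eqn:NV}, whatever the slope of $f$.
\end{cor}

\begin{proof}
The adjoint lift of $g$ is cuspidal of weight $(l-2,0,2-l)$, and $f$ has weight $(\frac k2-1,1-\frac k2)$. By the branching rule, $J$ consists of the integers $j$ with
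\[
\pm j\le\min\bigl(\tfrac k2-1,\ l-1-\tfrac k2\bigr).
\]
Since $l\ge k$, we have $h=k-1$. Let $\alpha_f$ and $\beta_f$ be the roots of the Hecke polynomial of $f$. Combining the ordinary refinement of $\Ad(g)$ with the two refinements of $f$ gives eigenvalues $u\alpha_f$ and $u\beta_f$ of $U^\circ$, for a single unit $u$. They are distinct, and their valuations add up to $k-1$. So Theorem \ref{thm:B} applies.
\end{proof}

\end{document}
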